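\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\tilo}{\widetilde O}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Forcing $2k$-Cycles in Unbalanced Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks how few $2k$-cycles there can be in a bipartite graph with $m$ edges and parts of sizes $L\le R$, once $m$ exceeds the extremal bound. The Unbalanced Supersaturation Conjecture of Jin and Zhou predicts $\Omega(m^{2k}/(LR)^k)$ cycles, as in a random graph. Vassilevska Williams and Westover [ITCS 2025] proved a weaker bound for $6$-cycles, based a listing algorithm on it, and asked whether the conjecture is true.

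We show that it is false for every $k\ge3$. It fails by a polynomial factor for $3\le k\le7$, and by a factor $L^{1-o(1)}$ for $6$-cycles. We then prove a replacement for every $k$. Above a constant multiple of the Naor--Verstra\"ete bound, the number of $2k$-cycles is
\[
\Omega\!\left(\frac{m^{2k}}{(LR)^k}\cdot\min\Big(1,\frac{(m/R)^k}{L}\Big)^{\gamma}\right),
\]
where $\gamma=1$ for odd $k$ and $\gamma=1-2/k$ for even $k$. This is tight up to a constant factor when $(m/R)^k\ge L$, and also whenever graphs of girth greater than $2k$ attain the extremal bound, as generalized polygons do. The original prediction does hold for graphs with no shorter cycle of length divisible by four.
\end{abstract}

\section{Introduction}

Algorithms for finding even cycles rest on a fact from extremal graph theory: a dense graph cannot avoid them. Throughout, $k\ge2$ is a constant and $G$ is a graph with $n$ vertices, $m$ edges and $t$ copies of the $2k$-cycle $C_{2k}$. Bondy and Simonovits \cite{BS} showed that $t=0$ forces $m=O(n^{1+1/k})$. Yuster and Zwick \cite{YZ} detect a $C_{2k}$ in $O(n^2)$ time. Dahlgaard, Knudsen and St\"ockel \cite{DKS} do so in $O(m^{2k/(k+1)})$ time. Since the degrees of $G$ may be very uneven, their analysis needs an extremal bound for bipartite graphs with parts of different sizes.

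The standard bound of this kind is due to Naor and Verstra\"ete. For $L\le R$, let
\[
z(L,R)=\begin{cases}R+(LR)^{(k+1)/(2k)}&k\text{ odd},\\ R+L^{(k+2)/(2k)}R^{1/2}&k\text{ even}.\end{cases}
\]

\begin{theorem}[\cite{NV}]\label{thm:NV}
A $C_{2k}$-free bipartite graph with parts of sizes $L\le R$ has $O(z(L,R))$ edges.
\end{theorem}

A listing algorithm has to charge its work to the cycles it outputs. It therefore needs a \emph{supersaturation} theorem, which says that a graph above the extremal bound has many cycles. In the balanced case, $m\ge Cn^{1+1/k}$ implies $t=\Omega((m/n)^{2k})$ for a suitable constant $C$. This theorem of Simonovits was announced in \cite{ES}, and proofs appear in \cite{MS,JY}. Jin and Zhou proposed the following unbalanced version.

\begin{conjecture}[Unbalanced Supersaturation; Jin and Zhou, see \cite{VW}]\label{conj}
A bipartite graph with parts of sizes $L,R$ and $m\ge100k\,(L+R+(LR)^{(k+1)/(2k)})$ edges has $t=\Omega(m^{2k}/(LR)^k)$.
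\end{conjecture}

They observed that it would give an $\tilo(m^{2k/(k+1)}+t)$ time listing algorithm, extending the one for $4$-cycles \cite{JX,AKLS}. Write $d_L=m/L$ and $d_R=m/R$ for the two average degrees, so that the predicted count is $d_L^kd_R^k$. Vassilevska Williams and Westover \cite{VW} proved that for $k=3$, $L\le R$ and $m$ a polylogarithmic factor above the threshold,
\begin{equation}\label{eq:VW}
t=\Omega\!\left(d_L^3d_R^3\cdot\min\Big(1,\frac{d_R^3}{L},\frac{d_L^2d_R^2}{L^2}\Big)\Big/\log^{70}n\right).
\end{equation}
From this they obtained an $\tilo(m^{8/5}+t)$ time algorithm for $6$-cycles, and they posed the conjecture as their main open question. Nakos, Ngo and Panayi \cite{NNP} extended the approach to every $k$, with running time $\tilo(m^{(2k^2-k+1)/(k^2+1)}+t)$, again through a partial supersaturation result.

\subsection{Our contributions}

We first settle Conjecture~\ref{conj}. It is false, and no larger constant in its hypothesis repairs it.

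\begin{theorem}\label{thm:false}
Fix $k\ge3$ and $K>0$. For infinitely many $L$ there is a bipartite graph with parts of sizes $L$ and $R\le2L^2$ such that $m\ge K(L+R+(LR)^{(k+1)/(2k)})$ and $t\le\phi_k\cdot d_L^kd_R^k$, where
\[
\begin{array}{c|cccccc}
k&3&4&5&6&7&\ge8\\\hline
\phi_k&L^{-1+o(1)}&O(L^{-1/9})&O(L^{-4/9})&O(L^{-1/10})&O(L^{-3/10})&O(1/\log L)
\end{array}
\]
\end{theorem}

Here is the simplest example. Take the incidence graph of a generalized quadrangle of order $(q,q^2)$ and replace each line by $f$ identical copies, where $f$ is a large constant. Then $L=\Theta(q^4)$, $R=\Theta(q^5)$ and $m=\Theta(q^6)$. The ratio $m/(LR)^{2/3}$ grows like $f^{1/3}$, so the hypothesis holds. Every $6$-cycle uses three copies of a single line, so there are $O(q^8)$ of them. The conjecture predicts $\Omega(q^9)$.

Our main theorem shows that copying the vertices of an extremal graph is the worst that can happen. Let $\gamma=1$ for odd $k$, and $\gamma=1-2/k$ for even $k$.

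\begin{theorem}\label{thm:main}
For every $k\ge2$ there are constants $C,c>0$ such that every bipartite graph $G$ with parts of sizes $L\le R$ and $m\ge C\,z(L,R)$ edges satisfies
\[
t\ge c\,d_L^kd_R^k\cdot\min\Big(1,\frac{d_R^k}{L}\Big)^{\gamma}.
\]
If in addition $G$ has no $C_{2j}$ for any even $j<k$, then $t\ge c\,d_L^kd_R^k$.
\end{theorem}

For $k=3$ this removes the third term and all logarithmic factors from \eqref{eq:VW}. For even $k$ it applies already at the Naor--Verstra\"ete bound, which is smaller than the threshold in Conjecture~\ref{conj}. The range $d_R^k=\Omega(L)$ can also be deduced from the balanced theorem by sampling the larger part, and we claim no novelty there; see also \cite{NNP}. The new range is $d_R^k\ll L$, where the correction factor appears. That factor is necessary.

\begin{theorem}\label{thm:tight}
\leavevmode
\begin{enumerate}
\item For all $L$, $R$ and $m\le LR$, some graph has $t\le d_L^kd_R^k$. Hence Theorem~\ref{thm:main} is tight when $d_R^k\ge L$.
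\item Suppose a bipartite graph of girth greater than $2k$ has parts of sizes $L\le R_0$, degree $s$ at every vertex of the second part, and at least $\kappa\,(z(L,R_0)-R_0)$ edges, where $0<\kappa\le1$. Then for every multiple $R$ of $R_0$ there is a graph with parts of sizes $L,R$, with $d_R=s$, and with
\[t\le\kappa^{-2k}\,d_L^kd_R^k\,(d_R^k/L)^\gamma .\]
\end{enumerate}
\end{theorem}

Generalized polygons satisfy part 2 with $\kappa=\Omega(1)$. Thus Theorem~\ref{thm:main} is tight up to a constant factor, for infinitely many $L$ and every order of magnitude of $R$ allowed by its hypothesis, in the following cases:
\[
k=3,\ L=\Theta(d_R^{7/2})\text{ or }\Theta(d_R^4);\qquad k=5,\ L=\Theta(d_R^9);\qquad k=7,\ L=\Theta(d_R^{10}).
\]
For $k=3$ and constant $d_R$ it is tight up to a factor $L^{o(1)}$.

Finally, we show that the bound on \emph{capped walks} which \cite{VW} derive from the conjecture is itself false (Corollary~\ref{cor:capped}). This limits that method of analysis. We prove neither a new running time nor a lower bound for the listing problem.

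We now describe the proof of Theorem~\ref{thm:main}. Its core is that, at the extremal threshold, an average edge lies in $\Omega(d_R^{k-1})$ cycles. We run a stationary random walk and take the first length $j$ at which the endpoints of the walk often leave its interior far from determined. We then keep the first vertex of such a walk fixed and resample the rest several times. The last edge of the walk traces out a path, which closes up with the first and last samples into a $2k$-cycle. No particular cycle is likely to be the output, so there must be many. Passing to random subsets of the two parts then gives the bound at all higher densities.

Several ingredients have precedents. Closing a cycle by zigzagging between two levels around a root goes back to \cite{BS} and is used for supersaturation in \cite{MS,JY}. The argument by minimal length is modelled on the admissible paths of Conlon, Janzer and Lee \cite{CJL}. Weighting walks to handle irregular degrees follows Alon, Hoory and Linial \cite{AHL}. Conditional resampling is standard in work on Sidorenko's conjecture \cite{Sz}. A reduction to the threshold density by random vertex subsets appears in \cite{JY}.

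\subsection{Open Questions}

We do not determine the minimum number of cycles for all parameters. When $d_R^k\ll L$, our matching examples need extremal graphs of large girth, and few of these are known. In particular, we do not know whether $\gamma$ is optimal for any even $k\ge4$. For $k\ge8$ we refute Conjecture~\ref{conj} only by a logarithmic factor, and it would be interesting to obtain a polynomial one.

\subsection{Paper Outline}

Section~\ref{sec:counter} constructs the counterexamples and proves Theorems~\ref{thm:false} and~\ref{thm:tight}. Section~\ref{sec:threshold} counts cycles at the extremal threshold. Section~\ref{sec:above} deduces Theorem~\ref{thm:main}. Section~\ref{sec:capped} treats capped walks. Appendix~\ref{app} contains two standard constructions of graphs of large girth.

\subsection{Notations}

Graphs are simple. A bipartite graph has parts $A,B$ of sizes $L,R$. A $j$-walk has $j$ edges, and a path is a walk with distinct vertices. We write $[x]=\{1,\dots,x\}$ and $x_+=\max(x,0)$. Hidden constants may depend on $k$ and on other parameters declared fixed. To treat both parities together, put
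\[
a=\lfloor(k-1)/2\rfloor,\qquad b=\lceil(k-1)/2\rceil .
\]
Then
\[
a+b=k-1,\qquad\gamma=\frac ab,\qquad z(L,R)=R+\frac{LR}{(L^aR^b)^{1/k}} .
\]

\section{Counterexamples to the Supersaturation Conjecture}\label{sec:counter}

All our counterexamples come from one operation. Given a bipartite graph $G_0$ with parts $A,B_0$, let $G_0[f]$ be obtained by replacing each vertex of $B_0$ with $f$ \emph{copies}, each having the same neighbors as the original.

\begin{lemma}\label{lem:twins}
Let $G_0$ have girth greater than $2k$, parts $A,B_0$ of sizes $L,R_0$, and degree $s$ at every vertex of $B_0$. Put $d_0=sR_0/L$. Then $G_0[f]$ has $d_R=s$, $d_L=fd_0$, and
\[
t\le R_0s^kf^k=d_L^kd_R^k\cdot\frac{L}{s\,d_0^{\,k-1}} .
\]
\end{lemma}

\begin{proof}
Take a $2k$-cycle in $G_0[f]$ and replace each copy by its original. This gives a closed walk in $G_0$ that visits no vertex of $A$ twice. It uses at most $2k$ edges, so by the girth assumption these edges form a tree $T$.

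A closed walk in a tree traverses each of its edges at least twice. It therefore visits every vertex $v$ at least $\deg_T(v)$ times. So all vertices of $A$ in $T$ are leaves, and $T$ has only one vertex in $B_0$.

The cycle is thus determined by one vertex of $B_0$, a sequence of $k$ of its neighbors, and a sequence of $k$ of its copies. This proves the inequality. The equality follows from $R_0=d_0L/s$.
\end{proof}

The loss $L/(sd_0^{k-1})$ does not depend on $f$, while increasing $f$ moves the graph above the extremal threshold. It remains to find graphs $G_0$ for which this loss tends to zero. We use three families.

\begin{fact}[see \cite{VM}]\label{fact:polygons}
A generalized $g$-gon of order $(u,v)$ has an incidence graph of girth $2g$ in which lines have degree $u+1$ and points have degree $v+1$. For $g\in\{4,6,8\}$ it has $\Theta(u^{g/2}v^{g/2-1})$ points. For every prime power $q$ there are generalized quadrangles of orders $(q,q^2)$ and $(q^2,q^3)$, and a generalized hexagon of order $(q,q^3)$. For every odd power $q$ of $2$ there is a generalized octagon of order $(q,q^2)$.
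\end{fact}

We always take $A$ to be the points and $B_0$ the lines. The other two families are constructed in Appendix~\ref{app}.

\begin{fact}\label{fact:RS}
Fix $s\ge3$. For infinitely many $L$ there is a graph $G_0$ as in Lemma~\ref{lem:twins} with girth greater than $6$ and $d_0=L^{1-o(1)}$.
\end{fact}

\begin{fact}\label{fact:log}
Fix $s,k\ge3$. For all large $L$ there is a graph $G_0$ as in Lemma~\ref{lem:twins} with girth greater than $2k$ and $d_0=\Omega((L\log L)^{1/(k-1)})$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Choose $G_0$ from the following table, with $s\ge\max(3,3K)$.
\[
\begin{array}{c|l|ccc|c}
k&G_0&L&s&d_0&L/(sd_0^{k-1})\\\hline
3&\text{Fact \ref{fact:RS}}&L&\text{fixed}&L^{1-o(1)}&L^{-1+o(1)}\\
4,5&\text{hexagon of order }(q,q^3)&\Theta(q^9)&q+1&q^3+1&\Theta(q^{11-3k})\\
6,7&\text{octagon of order }(q,q^2)&\Theta(q^{10})&q+1&q^2+1&\Theta(q^{11-2k})\\
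\ge8&\text{Fact \ref{fact:log}}&L&\text{fixed}&\Omega((L\log L)^{1/(k-1)})&O(1/\log L)
\end{array}
\]
In each row the girth exceeds $2k$, and the last column is the claimed $\phi_k$.

Since $G_0$ has no $4$-cycle, $R_0\le L^2$. Take $f=\lceil L^2/R_0\rceil$, so that $L^2\le R\le2L^2$ in $G_0[f]$. For $k\ge3$ we then have $(LR)^{(k+1)/(2k)}\le R^{3(k+1)/(4k)}\le R$. Hence
\[
m=sR\ge3KR\ge K\big(L+R+(LR)^{(k+1)/(2k)}\big).
\]
Lemma~\ref{lem:twins} bounds $t$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
For part 1, choose $m$ of the $LR$ possible edges uniformly at random. The expected number of $2k$-cycles is at most $L^kR^k(m/LR)^{2k}=d_L^kd_R^k$.

For part 2, call the given graph $G_0$. It has $sR_0$ edges, so the hypothesis reads $(s/L)^kL^aR_0^b\ge\kappa^k$. Substituting $R_0=d_0L/s$ turns this into
\begin{equation}\label{eq:moore}
s^{a+1}d_0^{\,b}\ge\kappa^kL .
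\end{equation}
We have $k-1=(1+\gamma)b$ and $(a+1)(1+\gamma)-1=k\gamma$. Raising \eqref{eq:moore} to the power $1+\gamma\le2$ gives
\[
\frac{L}{s\,d_0^{\,k-1}}\le\frac Ls\Big(\frac{s^{a+1}}{\kappa^kL}\Big)^{1+\gamma}\le\kappa^{-2k}\Big(\frac{s^k}{L}\Big)^{\gamma}.
\]
Now apply Lemma~\ref{lem:twins} with $f=R/R_0$.
\end{proof}

By Fact~\ref{fact:polygons}, a generalized $(k+1)$-gon with $k\in\{3,5,7\}$ satisfies \eqref{eq:moore} with $\kappa=\Omega(1)$. The graphs of Fact~\ref{fact:RS} satisfy it for $k=3$ with $\kappa=L^{-o(1)}$. Moreover, $G_0[f]$ meets the hypothesis of Theorem~\ref{thm:main} once $s\ge2C$ and $f\ge(2C/\kappa)^{k/b}$. This gives the tight cases listed in the introduction.

\section{Supersaturation at the Extremal Threshold}\label{sec:threshold}

The goal of this section is the following bound.

\begin{theorem}\label{thm:threshold}
There are constants $C_0\ge1$ and $c_0>0$, depending on $k$, such that every bipartite graph $G$ with parts of sizes $L\le R$ and $m\ge C_0z(L,R)$ edges has
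\[t\ge c_0\,\frac{m^k}{R^{k-1}} .\]
If in addition $G$ has no $C_{2j}$ for any even $j<k$, then $t\ge c_0\,m^k/(L^aR^b)$.
\end{theorem}

We prove it first under a minimum degree assumption. Fix the constants
\[
\eta=10^{-k},\qquad\beta=\frac{\eta}{8k},\qquad\delta=\frac{\beta}{16k^2},\qquad c_1=\frac{\eta\beta^k}{4k}.
\]

\begin{lemma}\label{lem:core}
Let $G$ be a bipartite graph with $m\ge1$ edges in which vertices of $A$ have degree at least $d$ and vertices of $B$ have degree at least $s$, where $d\ge s\ge1/\delta$. Let $N=|A||B|$ if $k$ is odd and $N=|A|^2$ if $k$ is even. Suppose that
\begin{equation}\label{eq:corehyp}
m\,d^as^b\ge2\delta^{1-k}N .
\end{equation}
Then $t\ge c_1ms^{k-1}$. If in addition $G$ has no $C_{2j}$ for any even $j<k$, then $t\ge c_1md^as^b$.
\end{lemma}

\begin{proof}
\textbf{Choosing a family of paths.}
Let $\mu_j$ be the law of the stationary random $j$-walk. Its first step $(x_0,x_1)$ is uniform among the $2m$ directed edges, and each later vertex is a uniform neighbor of the previous one. Thus
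\begin{equation}\label{eq:mu}
\mu_j(x_0,\dots,x_j)=\frac1{2m}\prod_{i=1}^{j-1}\frac1{\deg x_i}.
\end{equation}
This law is invariant under reversing the walk, and any $i$ consecutive steps of the walk have law $\mu_i$.

The \emph{share} of a $j$-walk is its conditional probability under $\mu_j$, given its first and last vertices. Call a $j$-walk \emph{rich} if its share is less than $\delta^{j-1}$. No $1$-walk is rich. The shares of the $j$-walks with given endpoints sum to $1$, so
\begin{equation}\label{eq:poor}
\text{at most $\delta^{1-j}$ of the $j$-walks with given endpoints are not rich.}
\end{equation}

\begin{claim}\label{clm:family}
There are $j\in\{2,\dots,k\}$ and a set $\F$ of $j$-edge paths with $\mu_j(\F)\ge\eta$ such that:
\begin{enumerate}
\item For all $0<i<j$, all vertices $v$, and all possible endpoints $u,w$,
\[\mu_j(\F\text{ and }x_i=v\mid x_0=u,\ x_j=w)\le\delta .\]
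\item Either all paths in $\F$ end in $B$, or $j$ is even and all of them have both ends in $A$.
\end{enumerate}
\end{claim}

\begin{proof}
The $k$-walks starting in $A$ have total mass $1/2$. Each has $a$ inner vertices in $A$ and $b$ in $B$, so each has mass at most $1/(2md^as^b)$. They have at most $N$ pairs of endpoints. By \eqref{eq:poor} and \eqref{eq:corehyp}, those that are not rich have total mass at most
\[
\frac{\delta^{1-k}N}{2md^as^b}\le\frac14 .
\]
So rich $k$-walks have mass at least $1/4$.

Put $\eta_i=10^{i-k}/4$. Let $j$ be the least length for which rich $j$-walks have mass at least $\eta_j$. Then $2\le j\le k$, and in particular $\eta_j\ge25\eta$. Let $\F_0$ consist of the rich $j$-walks that are paths and have no rich proper prefix and no rich proper suffix.

By minimality of $j$, the walks with a rich proper prefix or suffix have mass at most $2\sum_{i<j}\eta_i\le2\eta_j/9$. Each step after the first returns to an earlier vertex with probability at most $k/s$. So the walks that are not paths have mass at most $k^2/s\le\eta\le\eta_j/25$. It follows that $\mu_j(\F_0)\ge\eta_j/2\ge2\eta$.

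Fix $x_0=u$, $x_i=v$ and $x_j=w$. Applying \eqref{eq:poor} to the prefix and the suffix shows that $\F_0$ contains at most $\delta^{1-i}\delta^{1-(j-i)}=\delta^{2-j}$ such walks. Each has share less than $\delta^{j-1}$. This proves property 1 for $\F_0$, and hence for all its subsets.

If $j$ is odd, let $\F$ be the paths of $\F_0$ that end in $B$. They carry half of its mass, because $\F_0$ is closed under reversal. If $j$ is even, split $\F_0$ according to the part containing both ends, and let $\F$ be the class of larger mass.
\end{proof}

\noindent\textbf{Growing a cycle.}
Let $\nu$ be $\mu_j$ conditioned on $\F$. For $0\le r\le k-j$ we sample paths $W_0,\dots,W_{2r+1}$ as follows. First draw $W_0=(x_0,\dots,x_j)$ from $\nu$. Then, for $i=1,\dots,2r+1$, draw $W_i$ afresh from $\nu$, conditioned on agreeing with $W_{i-1}$
\begin{itemize}
\item in the first and last vertices, if $i$ is odd;
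\item in the first and second-to-last vertices, if $i$ is even.
\end{itemize}
Resampling from a conditional law preserves $\nu$, so every $W_i$ has law $\nu$.

For $1\le i\le r$, let $y_i$ be the second-to-last vertex of $W_{2i-1}$ and let $w_i$ be the last vertex of $W_{2i}$. Let $x'_1,\dots,x'_{j-1}$ be the inner vertices of $W_{2r+1}$. The \emph{output} is the sequence
\begin{equation}\label{eq:output}
x_0,x_1,\dots,x_j,\quad y_1,w_1,\dots,y_r,w_r,\quad x'_{j-1},\dots,x'_1 .
\end{equation}
It is a closed walk of length $2j+2r$. Indeed, it begins with $W_0$, continues along the last edges of $W_1,\dots,W_{2r}$, and returns to $x_0$ along $W_{2r+1}$.

Each step conditions on a pair of vertices in two prescribed positions. Call the step \emph{safe} if $\F$ has $\mu_j$-probability at least $\beta$ given that pair. Whether a step is safe is determined before it is taken. Given the past, the following bounds hold.
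\begin{itemize}
\item[(S1)] In a safe odd step, each inner vertex of the new path takes any given value with probability at most $\delta/\beta$. This follows from property 1.
\item[(S2)] In a safe step $2i$, the vertex $w_i$ takes any given value with probability at most $1/(\beta\deg y_i)\le\delta/\beta$. Indeed, under $\mu_j$ the last vertex is a uniform neighbor of the second-to-last one, even given the first vertex.
\end{itemize}

\begin{claim}\label{clm:cycle}
With probability at least $1/2$, every step is safe and the output is a cycle.
\end{claim}

\begin{proof}
Fix a step $i$. The walks of $\F$ whose pair would make this step unsafe have $\mu_j$-mass at most $\beta$. Since $W_{i-1}$ has law $\nu$, the step is unsafe with probability at most $\beta/\eta=1/(8k)$. There are fewer than $2k$ steps, so all are safe except with probability $1/4$.

The vertices of $W_0$ are distinct, and so are those of $W_{2r+1}$. A repetition in \eqref{eq:output} therefore requires some step to produce an output vertex equal to one produced earlier. There are at most $4k^2$ pairs of positions to consider. By (S1) and (S2), the probability that a safe step produces a repetition is at most $4k^2\delta/\beta=1/4$.
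\end{proof}

\noindent\textbf{Counting the cycles.}
Take $r=k-j$, and fix a sequence of the form \eqref{eq:output}. By \eqref{eq:mu} and (S2), the probability that all steps are safe and that this sequence is the output is at most
\[
\frac{\mu_j(x_0,\dots,x_j)}{\eta}\prod_{i=1}^r\frac1{\beta\deg y_i}
=\frac1{2m\eta\beta^r}\prod_{v\in S}\frac1{\deg v},
\]
where $S$ is the list $x_1,\dots,x_{j-1},y_1,\dots,y_r$ of $k-1$ vertices. Suppose that $\prod_{v\in S}\deg v\ge\Pi$ for every possible output. Then Claim~\ref{clm:cycle} shows that at least $m\eta\beta^k\Pi$ different outputs are cycles. Each $2k$-cycle corresponds to at most $4k$ sequences, so
\[t\ge c_1m\Pi .\]
We may always take $\Pi=s^{k-1}$, which proves the first assertion.

For the second assertion it suffices to show that $S$ has at least $a$ vertices in $A$, since then we may take $\Pi=d^as^b$. We use property 2.

Suppose the paths of $\F$ end in $B$. Then $x_{j-1}$ and all the $y_i$ lie in $A$. So $S$ has at least $(j-1)/2+r\ge(k-1)/2\ge a$ vertices in $A$.

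Otherwise $j$ is even and both ends lie in $A$. Claim~\ref{clm:cycle} with $r=0$ shows that $G$ contains a $C_{2j}$, so the additional hypothesis forces $j=k$. Then $S$ has exactly $k/2-1=a$ vertices in $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Take $C_0=4/\delta$, $d=m/(4L)$ and $s=m/(4R)$. Then $d\ge s\ge1/\delta$. Repeatedly delete vertices of $A$ of degree less than $d$ and vertices of $B$ of degree less than $s$. This removes fewer than $dL+sR=m/2$ edges, so $m'\ge m/2$ edges remain.

Since $m^k\ge C_0^k(LR)^k/(L^aR^b)$, we have
\[
m'd^as^b\ge\frac{m^k}{2\cdot4^{k-1}L^aR^b}\ge2\delta^{-k}L^{k-2a}R^{k-2b}.
\]
The product $L^{k-2a}R^{k-2b}$ equals $LR$ for odd $k$ and $L^2$ for even $k$. So \eqref{eq:corehyp} holds in the remaining graph, and Lemma~\ref{lem:core} gives both assertions with $c_0=c_1/(2\cdot4^{k-1})$.
\end{proof}

\section{Supersaturation Above the Threshold}\label{sec:above}

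Theorem~\ref{thm:threshold} is strongest when the graph is barely above the threshold. We apply it to a random subgraph that is as small as the threshold permits.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C=4C_0$. Let $\rho=m/(LR)\le1$ be the density of $G$, and define $n_0$ by
\[n_0^{k-1}=(C/\rho)^k .\]
Then $n_0\ge C/\rho\ge1$. The hypothesis $m\ge Cz(L,R)$ gives $\rho L\ge C$ and $L^aR^b\ge n_0^{k-1}$. The second inequality is equivalent to $R\ge n_0(n_0/L)^\gamma$. Define
\[
(L',R')=\begin{cases}\big(\lceil n_0\rceil,\lceil n_0\rceil\big)&\text{if }L\ge n_0,\\[2pt]
\big(L,\lceil n_0(n_0/L)^\gamma\rceil\big)&\text{if }L<n_0.\end{cases}
\]
In both cases $L'\le L$ and $L'\le R'\le R$, and
\begin{equation}\label{eq:sizes}
\rho L'\ge C,\qquad n_0^{k-1}\le L'^aR'^b\le(2n_0)^{k-1},\qquad R'\le2n_0\max(1,n_0/L)^\gamma .
\end{equation}

Choose independent uniformly random subsets of $A$ and $B$, of sizes $L'$ and $R'$. Let $m'$ and $t'$ count the edges and the $2k$-cycles that they induce. Put $p=L'R'/(LR)$ and $z'=z(L',R')$. Then
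\[
\E m'=pm=\rho L'R',\qquad \E t'\le p^kt .
\]
The first two lower bounds in \eqref{eq:sizes} show that $\rho L'R'$ is at least $C$ times each of the two terms of $z'$. Hence $\E m'\ge2C_0z'$.

For every outcome, Theorem~\ref{thm:threshold} gives
\[
t'\ge c_0\,(m'-C_0z')_+^k\big/R'^{\,k-1}.
\]
The right side is a convex function of $m'$. By Jensen's inequality, $p^kt\ge c_0(pm/2)^k/R'^{\,k-1}$. Cancelling $p^k$, we obtain
\[
t=\Omega\big(m^k/R'^{\,k-1}\big).
\]
Now use $n_0^{1-k}=\Theta(\rho^k)$ and $(L/n_0)^{k-1}=\Theta(\rho^kL^{k-1})=\Theta(d_R^k/L)$. The last bound in \eqref{eq:sizes} yields
\[
t=\Omega\big(m^k\rho^k\min(1,d_R^k/L)^\gamma\big).
\]
Since $m\rho=d_Ld_R$, this is the first assertion.

If $G$ has no $C_{2j}$ for any even $j<k$, then neither do its subgraphs. The same argument, with the second bound of Theorem~\ref{thm:threshold}, gives
\[
t=\Omega\big(m^k/(L'^aR'^b)\big)=\Omega\big(m^k/n_0^{k-1}\big)=\Omega(d_L^kd_R^k).\qedhere
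\]
\end{proof}

\section{Consequences for Capped Walks}\label{sec:capped}

Order the vertices by degree, breaking ties arbitrarily. Following \cite{DKS}, a walk is \emph{capped} if its first vertex is higher than all its other vertices. For any threshold $\Delta$, the running time of the listing algorithm in \cite{VW} is bounded by $\tilo(m^2/\Delta+W_\Delta+t)$. Here $W_\Delta$ counts the capped $k$-walks that start at a vertex of degree at most $\Delta$.

It is shown there that Conjecture~\ref{conj} would bound the number of capped $k$-walks by $\tilo(m^{2k/(k+1)}+t)$ in graphs of maximum degree at most $m^{2/(k+1)}$. For $k=3$ the next corollary, with $\eps<1/14$, shows that this conclusion is false.

\begin{corollary}\label{cor:capped}
Fix $0<\eps<1$. There are arbitrarily large graphs of maximum degree $O(m^{3/7})$ whose number $W$ of capped $3$-walks and number $t$ of $6$-cycles satisfy
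\[W=\Omega(m^{11/7-\eps})\qquad\text{and}\qquad W=\Omega(m^{\eps/7}\,t).\]
\end{corollary}

\begin{proof}
Let $G_0$ be the incidence graph of a generalized quadrangle of order $(q,q^2)$, and take $G_0[f]$ with $f=\lceil q^{1-\eps}\rceil$. Then $m=\Theta(q^{7-\eps})$, and the maximum degree is $\Theta(q^{3-\eps})=O(m^{3/7})$. Lemma~\ref{lem:twins} gives $t=O(q^8f^3)=O(q^{11-3\eps})$.

There are $\Theta(q^7)$ pairs of collinear points. For each pair, walk from the higher point to the lower one through any of the $f$ copies of their line, and then take any of the $(q^2+1)f$ edges at the lower point. Points have larger degree than lines, so all these walks are capped. Thus $W=\Omega(q^9f^2)=\Omega(q^{11-2\eps})$, which gives both bounds.
\end{proof}

On these graphs, a threshold $\Delta$ below the maximum degree makes $m^2/\Delta=\Omega(m^{11/7})$, and any other threshold makes $W_\Delta=W$. So no supersaturation theorem can bring the expression $m^2/\Delta+W_\Delta+t$ down to $\tilo(m^\alpha+t)$ with $\alpha<11/7$. This is a statement about that upper bound, not about the complexity of listing.

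\appendix
\section{Standard Constructions of Graphs of Large Girth}\label{app}

Neither construction is new. The first is due to Ruzsa and Szemer\'edi \cite{RS} and to Erd\H{o}s, Frankl and R\"odl \cite{EFR}. The second is a standard use of uncrowded hypergraphs; see for example \cite{ST}.

\begin{proof}[Proof of Fact~\ref{fact:RS}]
Behrend's construction \cite{Be,EFR} gives a set $S\subseteq[M]$ of size $M^{1-o(1)}$ with the following property. If $\alpha u+\alpha'u'=(\alpha+\alpha')u''$ with $u,u',u''\in S$ and $\alpha,\alpha'\in[s]$, then $u=u'=u''$.

Let the points be $A=[s]\times[(s+1)M]$ and the lines be $B_0=[M]\times S$. Join the line $(x,u)$ to the points $(i,x+iu)$ for $i\in[s]$, and call $u$ its slope. Then $d_0=L^{1-o(1)}$. Two points lie on at most one line, so there is no $4$-cycle.

The three points of a $6$-cycle would have distinct first coordinates $i<j<l$. Let $u,u',u''$ be the slopes of the lines joining the pairs $ij$, $jl$ and $il$. Then $(j-i)u+(l-j)u'=(l-i)u''$, so $u=u'$. Lines of equal slope through a common point coincide, which is a contradiction.
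\end{proof}

A hypergraph is \emph{linear} if any two of its edges share at most one vertex.

\begin{fact}[Duke, Lefmann and R\"odl \cite{DLR}]\label{fact:DLR}
For fixed $k\ge3$ and large $D'$, a linear $k$-uniform hypergraph with $M$ vertices and maximum degree at most $D'$ has an independent set of size $\Omega(M(\log D'/D')^{1/(k-1)})$.
\end{fact}

\begin{proof}[Proof of Fact~\ref{fact:log}]
Put $\eps=1/(4k^2)$ and $D=L^{1/(k-1)+\eps}$. Let $A=[L]$. Make each $s$-subset of $A$ a line independently with probability $D/L^{s-1}$, and consider the incidence graph. With probability $1-o(1)$ there are $\Theta(LD)$ lines.

Consider a fixed bipartite graph with $v$ vertices, of which $\ell$ are designated as lines, and with $e$ edges. Once its points are placed, a line of degree $g$ has at most $DL^{1-g}$ choices in expectation. So the expected number of its occurrences is at most $L^{v-e}D^\ell$. This gives three bounds on expected counts.
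\begin{itemize}
\item There are $O(D^{k-1})=o(LD)$ cycles of length less than $2k$.
\item There are $O(D^{2k-2}/L)=o(LD)$ pairs of distinct $2k$-cycles sharing at least two lines, since the union of such a pair has $e\ge v+1$ and $\ell\le2k-2$.
\item There are $O(D^k)$ cycles of length $2k$.
\end{itemize}
By Markov's inequality, some outcome has $\Theta(LD)$ lines and satisfies all three bounds. Delete one line from each configuration of the first two kinds. Then $\Theta(LD)$ lines remain.

Form a $k$-uniform hypergraph on the remaining lines, whose edges are the sets of lines of the $2k$-cycles. It is linear and has $O(D^k)$ edges. After deleting at most half of its vertices, its maximum degree is at most $D'=\Theta(D^{k-1}/L)=\Theta(L^{\eps(k-1)})$. By Fact~\ref{fact:DLR} it has an independent set of size
\[
\Omega\big(LD\cdot L^{-\eps}(\log L)^{1/(k-1)}\big)=\Omega\big(L\,(L\log L)^{1/(k-1)}\big).
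\]
Take this set as $B_0$. The resulting incidence graph has girth greater than $2k$ and the required average degree.
\end{proof}

\end{document}
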